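\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{\textbf{\LARGE A short proof of absolute continuity
for the twisted Dirichlet-Neumann waveguide}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Laplacian in a straight planar strip is considered, with Dirichlet and
Neumann conditions that exchange sides at one cross-section. A short proof
is given of the theorem of Briet, Dittrich and Krej\v{c}i\v{r}\'{\i}k that its
spectrum is purely absolutely continuous. One resolvent bound, obtained by a
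complex dilation of the quadratic form, excludes both eigenvalues and singular
continuous spectrum at all energies.
\end{abstract}

\section{Introduction}

A change of boundary conditions along a straight waveguide may or may not
create bound states, depending on how the Dirichlet and Neumann parts are
arranged~\cite{DK}. This note concerns an arrangement for which there is no
singular spectrum of any kind.

Fix $d>0$, and denote the points of the strip $\Omega:=\Real\times(0,d)$
by $(x,y)$. Put
$\partial_D\Omega:=[(-\infty,0)\times\{0\}]\cup[(0,\infty)\times\{d\}]$.
The closed form
\begin{equation}\label{form}
  h[\psi]:=\int_\Omega|\nabla\psi|^2\,,\qquad
  \Dom(h):=\{\psi\in H^1(\Omega)\,|\ \psi\upharpoonright\partial_D\Omega=0\}
\end{equation}
defines a self-adjoint operator~$H$ in $L^2(\Omega)$, the Laplacian with the
Dirichlet condition on $\partial_D\Omega$ and the Neumann condition on the
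rest of the boundary. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and
$(\cdot,\cdot)$ for its inner product, which is linear in the second argument.

The model comes from~\cite{DK}, and its spectrum is the half-line
$[\pi^2/(2d)^2,\infty)$. A Hardy inequality for it was found in~\cite{KK},
the heat equation was treated in~\cite{KZ}, and stationary scattering
in~\cite{BDS}. The spectral type was determined by Briet, Dittrich and
Krej\v{c}i\v{r}\'{\i}k~\cite{BDK}, whose result we prove again.

\begin{Theorem}\label{Thm.main}
The spectrum of~$H$ is purely absolutely continuous, that is,
$$
  \sigma_\mathrm{p}(H)=\varnothing
  \qquad\mbox{and}\qquad
  \sigma_\mathrm{sc}(H)=\varnothing\,.
$$
\end{Theorem}

The proof in~\cite{BDK}, the only earlier one known to us, starts from the
formal identity $i[H,A]=-2\partial_x^2$, where $A$ generates the dilations
in~$x$. Eigenvalues are excluded there by a regularized virial argument.
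The singular continuous spectrum is excluded separately by Mourre's
theory~\cite{Mourre}, which calls for regularity estimates on~$\Dom(H)$,
a modified conjugate operator, two commutators, and an expansion in
transverse modes between consecutive thresholds.

We keep the dilations of~\cite{BDK}, but continue them to complex values of
the parameter instead of differentiating them. Scaling $x$ by $a>0$
transforms~$H$ into
\begin{equation}\label{dilated}
  H_a=-a^{-2}\,\partial_x^2-\partial_y^2\,,
\end{equation}
with the same form domain. For $a=e^{i\pi/8}$ and $\im z>0$, the imaginary part
of $H_a-z$ is at most $\partial_x^2/\sqrt2$. Hence, formally,
$\|\partial_x(H_a-z)^{-1}\partial_x\|\leq\sqrt2$, however close $z$ is to the
real axis. By analyticity in~$a$, this bounds the matrix elements of
$(H-z)^{-1}$ on $x$-derivatives of Gaussians, and the theorem follows.
The rigorous argument takes place entirely in~$\Dom(h)$. It uses the
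Lax--Milgram lemma, the identity theorem and the spectral theorem, and no
earlier result on~$H$. Thresholds and the two points where the boundary
conditions switch need no special treatment.

The geometry enters only through the invariance of $\partial_D\Omega$ under
$(x,y)\mapsto(ax,y)$. This invariance is lost if the Dirichlet half-lines end
at $x=-\eps$ and $x=\eps$ with $\eps\neq0$, and eigenvalues do appear for large
positive~$\eps$, see~\cite{DK}. In particular, our argument does not cover the
local modifications of~$H$ for which the method of~\cite{BDK} still
excludes singular continuous spectrum. It does apply unchanged to a
tube $\Real\times\omega$, with $\omega$ a bounded Lipschitz domain and with
the Dirichlet condition on
$[(-\infty,0)\times\Gamma_-]\cup[(0,\infty)\times\Gamma_+]$
for any measurable $\Gamma_\pm\subset\partial\omega$.

The ingredients are classical. Complex dilation is due to Aguilar and
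Combes~\cite{AC}, and its version for forms to Simon~\cite{Simon};
for its use in waveguides see~\cite{DES,Kalvin}. The principle that a
non-negative injective commutator gives resolvent bounds at all energies goes
back to Putnam, Kato and Lavine (see~\cite[Sec.~XIII.7]{RS}) and underlies the
method of the weakly conjugate operator~\cite{BM,MRT}. The closest precedent
we know for the structure~\eqref{dilated}, in which the dilation rescales one
non-negative term and fixes the rest, is Herbst's work on potentials
homogeneous of degree zero~\cite{Herbst}. Our estimate of the imaginary part
is a form of the quadratic estimate in~\cite{Mourre}. Resolvent bounds for
star-shaped Dirichlet waveguides were obtained by longitudinal multipliers
in~\cite{CD}. Our contribution is the observation that, for the
form~\eqref{form}, complex dilation and positivity alone give the whole theorem.

The proof occupies Section~\ref{Sec.proof}. We first choose the test functions,
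then solve the dilated problem, and finally estimate its solution.

\section{Absence of the singular spectrum}\label{Sec.proof}

Let $\mathcal F$ be the set of functions
\begin{equation}\label{test}
  f:=\partial_x g\,,\qquad g(x,y):=e^{-(x-b)^2}\chi(y)\,,
\end{equation}
where $b\in\Real$ and $\chi\in L^2((0,d))$ is real-valued.
We shall deduce Theorem~\ref{Thm.main} from two properties:
\begin{enumerate}
\item[(a)]
The only element of $L^2(\Omega)$ orthogonal to $\mathcal F$ is zero.
\item[(b)]
For each $f\in\mathcal F$, one has
$C_f:=\sup_{\im z>0}|(f,(H-z)^{-1}f)|<\infty$.
\end{enumerate}

\subsection{The test functions}

Suppose that $\psi\perp\mathcal F$. For a given~$\chi$, the function
$\varphi(x):=\int_0^d\chi(y)\psi(x,y)\,\der y$ lies in $L^2(\Real)$, and its
convolution with $(e^{-x^2})'$ vanishes identically. Taking the Fourier
transform, we get $\xi e^{-\xi^2/4}\hat\varphi(\xi)=0$ almost everywhere, so
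$\varphi=0$. Letting $\chi$ run through a real orthonormal basis of
$L^2((0,d))$, we obtain $\psi=0$. This proves~(a).

For $a>0$ and any function $\psi$ on~$\Omega$, set
$$
  \psi_a(x,y):=\psi(ax,y)\,.
$$
The functions~\eqref{test} are entire in~$x$, so the same formula defines $f_a$
and~$g_a$ for all $a$ in the sector
$$
  S:=\{a\in\Com\setminus\{0\}\,|\ |\arg a|<\pi/4\}\,,
$$
and $\partial_xg_a=af_a$. Since $\re a^2>0$ in~$S$, a bound
$|f_a|+|g_a|\leq Ce^{-cx^2}|\chi(y)|$ with $c>0$ holds uniformly on each compact
subset of~$S$. Thus $f_a,g_a\in L^2(\Omega)$, and $a\mapsto f_a$ is a
holomorphic $L^2(\Omega)$-valued function on~$S$.

\subsection{The dilated problem}

Fix $f\in\mathcal F$ and $z\in\Com$ with $\im z>0$. For $a\in S$, we look for
$w\in\Dom(h)$ such that
\begin{equation}\label{weak}
  \forall v\in\Dom(h)\,,\qquad
  t_a(v,w):=a^{-2}(\partial_xv,\partial_xw)+(\partial_yv,\partial_yw)-z\,(v,w)
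  =(v,f_a)\,.
\end{equation}

\begin{Proposition}\label{Prop.dilation}
For every $a\in S_+:=\{a\in S\,|\ \arg a\geq0\}$, problem~\eqref{weak} has a
unique solution $w=w(a)$, and
\begin{equation}\label{identity}
  (f,(H-z)^{-1}f)=a\int_\Omega f_a\,w(a)\,.
\end{equation}
\end{Proposition}

\begin{proof}
Equip $\Dom(h)$ with the inner product $\langle\cdot,\cdot\rangle$ of
$H^1(\Omega)$. By the Riesz theorem,
$t_a(v,w)=\langle v,T(a)w\rangle$ and $(v,f_a)=\langle v,Jf_a\rangle$, where
$T(a)=a^{-2}T_1+T_2$, and the operators $T_1,T_2:\Dom(h)\to\Dom(h)$ and
$J:L^2(\Omega)\to\Dom(h)$ are bounded and independent of~$a$.
So~\eqref{weak} reads $T(a)w=Jf_a$.

If $a\in S_+$, then $\re a^{-2}>0$ and $\im a^{-2}\leq0$. With
$M:=(1+|\re z|)/\im z$, it follows that
$$
  \re\big[(1+iM)\,t_a(v,v)\big]
  =\re t_a(v,v)-M\im t_a(v,v)
  \geq(\re a^{-2})\,\|\partial_xv\|^2+\|\partial_yv\|^2+\|v\|^2
$$
for all $v\in\Dom(h)$. Thus $(1+iM)t_a$ is coercive, and $T(a)$ has a bounded
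inverse by the Lax--Milgram lemma. The set of $a\in S$ for which $T(a)$ is
invertible is open. Let $U$ be its connected component containing the convex
set~$S_+$. Then $w(a):=T(a)^{-1}Jf_a$ is holomorphic on~$U$, and so is the
right-hand side of~\eqref{identity}, which involves no complex conjugation.
By the identity theorem, it is enough to verify~\eqref{identity} for $a>0$.

Let $a>0$ and $u:=(H-z)^{-1}f$. The map $v\mapsto v_a$ is a bijection
of~$\Dom(h)$, because $(x,y)\mapsto(ax,y)$ maps $\partial_D\Omega$ onto itself.
Changing the variable~$x$, we have
$$
  t_a(v_a,u_a)=a^{-1}\big[h(v,u)-z\,(v,u)\big]=a^{-1}(v,f)=(v_a,f_a)
$$
for all $v\in\Dom(h)$. Hence $w(a)=u_a$. Since $f$ is real,
$a\int_\Omega f_au_a=\int_\Omega fu=(f,u)$, as required.
\end{proof}

\subsection{The resolvent estimate}

Property~(b) is contained in the next statement, whose right-hand side does not
depend on~$z$.

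\begin{Proposition}\label{Prop.bound}
Let $f$ and $g$ be as in~\eqref{test}, and let $a:=e^{i\pi/8}$. Whenever $\im z>0$,
$$
  |(f,(H-z)^{-1}f)|\leq\sqrt2\,\|g_a\|^2\,.
$$
\end{Proposition}

\begin{proof}
Write $w:=w(a)$, and recall that $af_a=\partial_xg_a$ and $|a|=1$.
We take $v=w$ in~\eqref{weak} and integrate by parts in $x\in\Real$,
which produces no boundary terms. Since $\im a^{-2}=-1/\sqrt2$ and $\im z>0$,
$$
  \frac{1}{\sqrt2}\,\|\partial_xw\|^2
  \leq-\im t_a(w,w)
  \leq|(w,f_a)|
  =|(\partial_xw,g_a)|
  \leq\|\partial_xw\|\,\|g_a\|\,.
$$
Therefore $\|\partial_xw\|\leq\sqrt2\,\|g_a\|$. The same integration by parts
in~\eqref{identity} gives
\[
  |(f,(H-z)^{-1}f)|
  =\bigg|\int_\Omega g_a\,\partial_xw\bigg|
  \leq\sqrt2\,\|g_a\|^2\,.\qedhere
\]
\end{proof}

\subsection{Conclusion}

Let $P$ be the projection-valued measure of~$H$, and let
$\mu_f:=\|P(\cdot)f\|^2$ for $f\in\mathcal F$. By~(b), every interval
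$I=[\lambda-\eta,\lambda+\eta]$ with $\eta>0$ satisfies
$$
  \mu_f(I)
  \leq\int_\Real\frac{2\eta^2\,\der\mu_f(s)}{(s-\lambda)^2+\eta^2}
  =2\eta\,\im\,(f,(H-\lambda-i\eta)^{-1}f)
  \leq C_f\,|I|\,.
$$
A Borel set $N\subset\Real$ of Lebesgue measure zero can be covered by intervals
of arbitrarily small total length, so $P(N)f=0$ for every $f\in\mathcal F$.
The range of $P(N)$ is then orthogonal to~$\mathcal F$, and $P(N)=0$ by~(a).
Thus all spectral measures of~$H$ are absolutely continuous, which proves
Theorem~\ref{Thm.main}.\qed

\end{document}
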